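\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=22mm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\F}{\mathcal{F}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\dn}{{\downarrow}}
\newcommand{\up}{{\uparrow}}

\title{Small fibres in distributive lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A fibre of a partially ordered set is a subset that meets every maximal antichain. Following the work of Lonc and Rival, Duffus and Sands studied how small a fibre of a finite distributive lattice $D$ can be in terms of $|D|$. We determine the order of magnitude in this problem, by showing that every fibre $\F$ of $D$ satisfies
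$$|\F|>\sqrt{2|D|}-\tfrac12 .$$
For every value of $|D|$ this is best possible up to a factor of $\sqrt2+o(1)$. If $D$ is a large product of chains and of distributive lattices of bounded size, we prove the sharp inequality $|\F|\geq 2\sqrt{|D|}-1$ and describe all cases of equality.
\end{abstract}

\section{Introduction}

Many problems in extremal combinatorics ask for the smallest set that meets all maximal configurations of a given kind. For antichains, this question was studied by Lonc and Rival~\cite{LR} in 1987. A \emph{fibre} of a finite poset $D$ is a subset which intersects every maximal antichain of $D$, including those with one element. Denote by $f(D)$ the smallest size of a fibre. The simplest example is the \emph{cone} of an element $x$, that is, the set of all $y$ with $y\leq x$ or $y\geq x$. It is a fibre, because $x$ can be added to any antichain that avoids it.

Lonc and Rival conjectured that in the Boolean lattice $2^{[n]}$ no fibre is smaller than the cone of a set of size $\lfloor n/2\rfloor$, which has $\Theta(2^{n/2})$ elements. Duffus, Sands and Winkler~\cite{DSW} proved that $f(2^{[n]})=\Omega(1.25^n)$, and an improvement to $\Omega(2^{n/3})$ is attributed to \L uczak. Recently, Andoni, Dallant, Kozma and Yu~\cite{ADKY} made further progress by counting maximal chains, and pointed out that their approach cannot go beyond $2^{0.38531n}$.

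In 2001, Duffus and Sands~\cite{DS} took up the much more general problem of bounding $f(D)$ from below in terms of $|D|$, where $D$ is an arbitrary finite distributive lattice. They obtained such a bound, and on the way showed that $f$ is monotone on a certain class of lattices. There is a natural target here. In a distributive lattice the map $y\mapsto(y\wedge x,y\vee x)$ is injective, so every cone has at least $2\sqrt{|D|}-1$ elements. However, as far as we know, no bound of the form $f(D)\geq |D|^{c}$ with $c>0$ has been established. Note that even complete knowledge of the Boolean case, combined with the fact that a fibre meets every level, would be far from enough. For example, in the grid $D=[2^d]^d$ both the number of levels and the size of the largest Boolean sublattice are only $\exp(O(\sqrt{\log |D|}))$.

In this note we show that the square root is the correct order of magnitude.

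\begin{theorem}\label{thm:general}
Let $\F$ be a fibre of a finite distributive lattice $D$. Then $|D|\leq\binom{|\F|+1}{2}$. Moreover, for every positive integer $N$,
$$\sqrt{2N}-\tfrac12<\min_{|D|=N}f(D)<2\sqrt N+1,$$
where the minimum is over all distributive lattices with $N$ elements.
\end{theorem}

For a wide class of lattices we can close the remaining gap completely.

\begin{theorem}\label{thm:exact}
For every $r$ there exists $N_0$ such that the following holds. Let $D$ be a direct product of finite distributive lattices, each of which is a chain or has at most $r$ elements, and let $|D|\geq N_0$. Then every fibre $\F$ of $D$ satisfies
$$|\F|\geq 2\sqrt{|D|}-1.$$
Equality holds if and only if $D$ can be written as $E\times E'$ with $|E|=|E'|$ in such a way that $\F$ is the cone of $(1_E,0_{E'})$.
\end{theorem}

In particular, $f([k]^{2d})=2k^d-1$ as soon as $k^d$ exceeds an absolute constant, and $f(E^{2d})=2|E|^d-1$ for every finite distributive lattice $E$ and all large $d$. The case $k=2$ is the value predicted by Lonc and Rival in large even dimension.

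Section~\ref{sec:general} contains the proof of Theorem~\ref{thm:general}, and Section~\ref{sec:exact} that of Theorem~\ref{thm:exact}. We finish with some open problems in Section~\ref{sec:concl}.

\section{Fibres cannot be too small}\label{sec:general}

By Birkhoff's representation theorem~\cite{B}, every finite distributive lattice is isomorphic to the family of down-sets of a finite poset, ordered by inclusion. From now on $P$ is a finite poset, $D$ is its lattice of down-sets, and $N=|D|$. For $X\subset P$, let $\dn X$ and $\up X$ be the down-set and the up-set generated by $X$, and let $\alpha(X)$ be the number of antichains contained in $X$, including the empty one. Write $X\parallel Y$ if no element of $X$ is equal or comparable to an element of $Y$. In this case $\alpha(X\cup Y)=\alpha(X)\alpha(Y)$.

For $I\in D$, let $A(I)$ be the set of maximal elements of $I$, and let $B(I)$ be the set of minimal elements of $P\setminus I$. Both maps are bijections from $D$ to the antichains of $P$, with inverses $A\mapsto\dn A$ and $B\mapsto P\setminus\up B$. Thus $N=\alpha(P)$.

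Our plan is to encode every antichain $W$ of $P$ by two members of the fibre. To do so, we grow subsets $S$ of $W$ and stop as soon as $\dn S$ leaves the fibre. The minimal stopping sets give an antichain of $D$, and we look at where the fibre meets a suitable completion of it. Such completions are standard (compare~\cite{CF,DSW}); what matters is that our antichain is adapted to both $W$ and the fibre.

\begin{lemma}\label{lem:split}
Let $\F$ be a fibre of $D$. Then every antichain $W$ of $P$ has a partition $W=A\cup B$ such that $P\setminus\up B\in\F$, and $\dn A'\in\F$ for every $A'\subset A$.
\end{lemma}

\begin{proof}
Say that $A\subset W$ is \emph{safe} if $\dn A'\in\F$ for every $A'\subset A$. Put $T_A=P\setminus\up(W\setminus A)$, and let
$$\mathcal S=\{\dn S: S\subset W\text{ is a minimal unsafe set}\},\qquad \mathcal T=\{T_A: A\subset W\text{ is a maximal safe set}\}.$$
By minimality, $\mathcal S$ is disjoint from $\F$. As $W$ is an antichain, we have $\dn S\cap W=S$ and $T_A\cap W=A$. Hence $\mathcal S$ and $\mathcal T$ are antichains of $D$, and no member of $\mathcal S$ is contained in a member of $\mathcal T$. Let $\mathcal T'$ consist of the members of $\mathcal T$ that are not contained in any member of $\mathcal S$. Then $\mathcal S\cup\mathcal T'$ is an antichain.

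We show that it is maximal. Let $I\in D$. If $I\cap W$ is unsafe, then $I$ contains a member of $\mathcal S$. Otherwise $I\cap W$ lies in a maximal safe set $A$, so $I\subset T_A$, and $T_A$ either belongs to $\mathcal T'$ or is contained in a member of $\mathcal S$. In all cases $I$ is comparable to a member of $\mathcal S\cup\mathcal T'$.

Therefore $\F$ meets $\mathcal T'$, that is, $T_A\in\F$ for some safe $A$. Take $B=W\setminus A$.
\end{proof}

For $I,J\in D$, not necessarily distinct, write $I\to J$ if $A(I)\parallel B(J)$, and call the pair $(I,J)$ an \emph{arrow}. Observe that
\begin{equation}\label{eq:subset}
I\to J\implies I\subset J,
\end{equation}
since an element of $A(I)$ outside $J$ would belong to $\up B(J)$.

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Given an antichain $W$, take the partition provided by Lemma~\ref{lem:split}, and let $I=\dn A$ and $J=P\setminus\up B$. Then $I,J\in\F$, $I\to J$ and $W=A(I)\cup B(J)$. Hence
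\begin{equation}\label{eq:arrows}
\F\times\F\text{ contains at least $N$ arrows.}
\end{equation}
By~\eqref{eq:subset}, it contains at most $\binom{|\F|+1}{2}$ arrows. This proves the first statement, and gives $(|\F|+\frac12)^2>2N$.

For the upper bound, let $a=\lceil\sqrt N\rceil$ and $b=\lceil N/a\rceil\leq a$, so that $0\leq ab-N<a$. Delete from the grid $[a]\times[b]$ the points $(i,b)$ with $i\leq ab-N$. What remains is a sublattice with $N$ elements, in which the cone of $(a,1)$ has size at most $a+b-1<2\sqrt N+1$.
\end{proof}

\section{Finding a cone in a small fibre}\label{sec:exact}

Before going into the details, it is useful to see where the previous argument loses. Let $m=|\F|$. We allowed about $m^2/2$ arrows, while in a cone it suffices to use arrows from the lower part to the upper part, and there are at most about $m^2/4$ of these. We first show that under a suitable condition on $P$ the arrows of every fibre are almost bipartite in this sense. We then deduce that a small fibre is close to a cone, and finally use Lemma~\ref{lem:split} again to prove that it contains the whole cone.

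For $\I,\J\subset D$, write $\I\to\J$ if $I\to J$ for all $I\in\I$ and $J\in\J$. Given $\lambda\geq1$, say that $P$ is \emph{$\lambda$-good} if
$$|\I|\,|\J|^{\lambda}\,|\K|\leq\alpha(P)^{\lambda}$$
for all non-empty $\I,\J,\K\subset D$ with $\I\to\J$ and $\J\to\K$. Recall that $P$ is \emph{series-parallel} if it has no four distinct elements whose only relations are $p<q>u<v$. Every chain is series-parallel.

\begin{lemma}\label{lem:good}
\begin{enumerate}
\item[(i)] Every series-parallel poset is $\lambda$-good for all $\lambda\geq1$.
\item[(ii)] For every $r$ there is $\lambda\in[1,2)$ such that all posets with $\alpha(P)\leq r$ are $\lambda$-good.
\item[(iii)] A disjoint union of $\lambda$-good posets is $\lambda$-good.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\I\to\J\to\K$ be non-empty families.

(i) Let $X=\bigcup_{I\in\I}A(I)$ and $Y=\bigcup_{K\in\K}B(K)$. For every $J\in\J$ we have $X\parallel B(J)$ and $A(J)\parallel Y$, and by~\eqref{eq:subset} also $X\subset J$ and $Y\cap J=\emptyset$.

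First we show that $X\parallel Y$. If not, then $x<y$ for some $x\in X$ and $y\in Y$. Fix $J\in\J$ and choose $a\in A(J)$ and $b\in B(J)$ with $x\leq a$ and $b\leq y$. The pairs $\{x,b\}$ and $\{a,y\}$ are incomparable, so $x\neq a$ and $b\neq y$. The pair $\{a,b\}$ is incomparable as well, as $b\leq a$ would give $b\in J$, and $a<b$ would give $a<y$. Thus $b<y>x<a$ is a forbidden configuration.

Let $R=\{p\in P:\{p\}\parallel X\cup Y\}$. Next we show that the members of $\J$ have distinct intersections with $R$. Let $J,J'\in\J$ with $J\not\subset J'$. Starting from an element of $J\setminus J'$, we find $a\in A(J)$ and $b\in B(J')$ with $b\leq a$. Both lie in $J\setminus J'$, so it is enough to show that one of them is in $R$. Otherwise $a$ is comparable to some $x\in X$, and $b$ is comparable to some $y\in Y$. As the pairs $\{x,b\}$, $\{a,y\}$ and $\{x,y\}$ are incomparable, this forces $x<a>b<y$, which is again forbidden.

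The sets $J\cap R$ are down-sets of $R$, so $|\J|\leq\alpha(R)$. Hence $|\I||\J||\K|\leq\alpha(X)\alpha(R)\alpha(Y)\leq\alpha(P)$. Multiplying by $|\J|^{\lambda-1}\leq\alpha(P)^{\lambda-1}$ gives (i).

(ii) The sets $\bigcup_{I\in\I}A(I)$ and $\bigcup_{J\in\J}B(J)$ are disjoint, so $(I,J)\mapsto A(I)\cup B(J)$ is an injection from $\I\times\J$ to the antichains of $P$. The same holds for $\J\times\K$, so $|\I||\J|^2|\K|\leq\alpha(P)^2$. If this is strict, the required inequality holds for all $\lambda$ sufficiently close to $2$. As all four integers involved are at most $r$, one value $\lambda<2$ works in every such case. If we have equality, both injections are onto. Looking at the empty antichain, we get $P\in\J$ and $\emptyset\in\J$. By~\eqref{eq:subset}, this gives $|\I|=|\K|=1$, and the required inequality holds for every $\lambda$.

(iii) Restricting the members of $\I,\J,\K$ to one part of the union gives three families which satisfy the same arrow relations in that part. The size of each family is at most the product of the sizes of its restrictions, and $\alpha$ is multiplicative.
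\end{proof}

The \emph{convex hull} of $S\subset P$ is the set $\dn S\cap\up S$. We need two simple facts about it. Since $P$ has $N$ down-sets and $N$ up-sets, there are at most $N^2$ different convex hulls. Also, if $S\parallel S'$ and $X$ is the convex hull of $S$, then $X\parallel S'$. These facts let us adapt the sampling argument that Alon and Frankl~\cite{AF} used to count disjoint and comparable pairs in a family of sets.

\begin{proposition}\label{prop:bip}
For every $\lambda\in[1,2)$ there is $\gamma>0$ such that the following holds. Let $P$ be $\lambda$-good, let $\F$ be a fibre of $D$ of size $m$, and let $\epsilon=m^{-\gamma}$. Then there are disjoint $\cL,\cH\subset\F$ such that $\cL\times\cH$ contains at least $N-8\epsilon m^2$ arrows. In particular, $N\leq(\frac14+8\epsilon)m^2$.
\end{proposition}

\begin{proof}
Let $\theta=(2-\lambda)/4$, $s=\lceil5/\theta\rceil$ and $\gamma=\theta/(2s+1)$. Note that $N\leq m^2$ by~\eqref{eq:arrows}. For $J\in\F$, let $d^-(J)$ be the number of $I\in\F$ with $I\to J$, and let $d^+(J)$ be the number of $K\in\F$ with $J\to K$. Call $J$ \emph{two-sided} if both numbers are at least $\epsilon m$.

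Choose $I_1,\dots,I_s,K_1,\dots,K_s$ from $\F$ uniformly and independently, and let
$$\J=\{J\in\F: I_i\to J\to K_i\text{ for all }i\in[s]\}.$$
Let $X$ and $Y$ be the convex hulls of $\bigcup_iA(I_i)$ and $\bigcup_iB(K_i)$, respectively. Then
$$\{I\in D:A(I)\subset X\}\to\J\to\{K\in D:B(K)\subset Y\},$$
and the two outer families have sizes $\alpha(X)$ and $\alpha(Y)$. If both sizes are at least $m^{1-\theta}$, then, as $P$ is $\lambda$-good,
$$|\J|^{\lambda}\leq m^{2\lambda-2+2\theta}=m^{\lambda-2\theta},$$
and so $|\J|\leq m^{1-\theta}$. On the other hand, a fixed convex hull $C$ with $\alpha(C)<m^{1-\theta}$ contains all the sets $A(I_i)$ with probability at most $m^{-\theta s}\leq m^{-5}$. There are at most $m^4$ convex hulls, so $\mathbb P(\alpha(X)<m^{1-\theta})\leq1/m$, and the same holds for $Y$. Therefore
$$\mathbb E|\J|\leq m^{1-\theta}+2\leq3m^{1-\theta}.$$
Each two-sided element belongs to $\J$ with probability at least $\epsilon^{2s}$. Hence there are at most $3m^{1-\theta}\epsilon^{-2s}=3\epsilon m$ such elements.

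Now let $\cL=\{J\in\F:d^-(J)<\epsilon m\leq d^+(J)\}$ and $\cH=\{J\in\F:d^+(J)<\epsilon m\leq d^-(J)\}$. An element outside $\cL$ is two-sided or has $d^+<\epsilon m$, so at most $4\epsilon m^2$ arrows of $\F\times\F$ start outside $\cL$. Similarly, at most $4\epsilon m^2$ end outside $\cH$. We are done by~\eqref{eq:arrows} and the inequality $|\cL||\cH|\leq m^2/4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
The cones described in the theorem have size $2\sqrt N-1$. So it is enough to show that if $N$ is large and $\F$ is a fibre of size $m\leq2\sqrt N-1$, then $\F$ is one of these cones. Below, $r$ is fixed and $N\to\infty$. Since $N\leq m^2$, we also have $m\to\infty$.

Direct products of lattices correspond to disjoint unions of posets. Hence every connected component $Q$ of (the comparability graph of) $P$ is a chain or satisfies $\alpha(Q)\leq r$. By Lemma~\ref{lem:good}, $P$ is $\lambda$-good for some $\lambda<2$ depending only on $r$. Let $\gamma,\epsilon,\cL,\cH$ be given by Proposition~\ref{prop:bip}. As $|\cL|+|\cH|\leq m$ and
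$$N-8\epsilon m^2\leq|\cL||\cH|\leq m^2/4\leq N,$$
we get
\begin{equation}\label{eq:sizes}
N=\left(\tfrac14+o(1)\right)m^2,\qquad|\cL|=\left(\tfrac12+o(1)\right)m,\qquad|\cH|=\left(\tfrac12+o(1)\right)m,
\end{equation}
and at most $8\epsilon m^2$ pairs in $\cL\times\cH$ are not arrows.

\begin{claim}\label{cl:stab}
There is a partition $P=P_1\cup P_2$ with $P_1\parallel P_2$ such that the families
$$\cC_1=\{I\in D:I\subset P_1\}\qquad\text{and}\qquad\cC_2=\{J\in D:J\supset P_1\}$$
both have size at least $(\frac12-o(1))m$, and only $o(m)$ members of $\F$ lie outside $\cC_1\cup\cC_2$.
\end{claim}

\begin{proof}
Let $q=\lceil\epsilon^{-1/2}\rceil$, and choose $I_1,\dots,I_q$ from $\cL$ uniformly and independently. Let $X$ be the convex hull of $\bigcup_iA(I_i)$, let $P_2=\{p\in P:\{p\}\parallel X\}$, and let $P_1=P\setminus P_2$. Note that $X\subset P_1$.

If $I_i\to J$ for all $i$, then $B(J)\subset P_2$. So the expected number of $J\in\cH$ with $B(J)\not\subset P_2$ is at most $8q\epsilon m^2/|\cL|=O(\epsilon^{1/2}m)$. By Markov's inequality, this number is $O(\epsilon^{1/2}m)$ with probability at least $1/2$. Next, consider a convex hull $C$ which contains $A(I)$ for fewer than $(1-\epsilon^{1/4})|\cL|$ members $I$ of $\cL$. We have
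$$\mathbb P(X=C)\leq(1-\epsilon^{1/4})^q\leq\exp(-m^{\gamma/4}),$$
and there are at most $m^4$ such sets $C$. Thus we can fix an outcome in which $A(I)\subset X$ for all but $o(m)$ members $I$ of $\cL$, and $B(J)\subset P_2$ for all but $o(m)$ members $J$ of $\cH$. By~\eqref{eq:sizes}, both $\alpha(X)$ and $\alpha(P_2)$ are then at least $(\frac12-o(1))m$, and
\begin{equation}\label{eq:most}
\alpha(X\cup P_2)=\alpha(X)\alpha(P_2)\geq(1-o(1))N.
\end{equation}

We show that $P_2$ is a union of components of $P$. A component that misses $X$ is contained in $P_2$, so suppose that a component $Q$ meets both $X$ and $P_2$. Then $Q$ is not a chain, so $\alpha(Q)\leq r$. As $Q$ is connected and $X\parallel P_2$, some element of $Q$ lies outside $X\cup P_2$. But then $\alpha(X\cup P_2)\leq(1-1/r)N$, contradicting~\eqref{eq:most}.

Hence $P_1\parallel P_2$. It follows that $\cC_1=\{I:A(I)\subset P_1\}$ and $\cC_2=\{J:B(J)\subset P_2\}$. These families contain all but $o(m)$ members of $\cL$ and $\cH$, respectively, and the claim follows from~\eqref{eq:sizes}.
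\end{proof}

The family $\cC=\cC_1\cup\cC_2$ is the cone of $P_1$. Writing $N_i=\alpha(P_i)=|\cC_i|$, we have $N_1N_2=N$, so
\begin{equation}\label{eq:cone}
|\cC|=N_1+N_2-1\geq2\sqrt N-1\geq m.
\end{equation}

\begin{claim}\label{cl:cone}
$\cC\subset\F$.
\end{claim}

\begin{proof}
Let $x_i=|\cC_i\setminus\F|$ and $g=|\F\setminus\cC|$. Reversing the order of $P$ and replacing each down-set by its complement exchanges the roles of $P_1$ and $P_2$, so we may assume that $x_1\geq x_2$. Suppose that $x_1>0$. By~\eqref{eq:cone}, we have $g\leq|\cC\setminus\F|\leq2x_1$.

Consider the $x_1N_2$ antichains $W=W_1\cup W_2$ with $W_i\subset P_i$ and $\dn W_1\notin\F$. For each of them take the partition $W=A\cup B$ from Lemma~\ref{lem:split}, and let $I=\dn A$ and $J=P\setminus\up B$. Since $\dn A'\in\F$ for all $A'\subset A$, we cannot have $W_1\subset A$. Thus $B$ meets $P_1$, which means that $J\notin\cC_2$. As $I\subset J$, also $I\notin\cC_2$. This leaves three cases.
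\begin{itemize}
\item $J\in\cC_1$. Then $I\in\cC_1$ too, and $W_2=B(J)\cap P_2$ is the set of minimal elements of $P_2$. This accounts for at most $x_1$ antichains $W$.
\item $I\in\cC_1$ and $J\in\F\setminus\cC$. Then $W_2=B(J)\cap P_2$ is determined by $J$. This accounts for at most $x_1g$ antichains.
\item $I,J\in\F\setminus\cC$. As $(I,J)$ determines $W$, this accounts for at most $g^2\leq2x_1g$ antichains.
\end{itemize}
Altogether $x_1N_2\leq x_1(1+3g)$. This is impossible, because $N_2\geq(\frac12-o(1))m$ and $g=o(m)$ by Claim~\ref{cl:stab}.
\end{proof}

By Claim~\ref{cl:cone}, equality holds throughout~\eqref{eq:cone}. Hence $\F=\cC$ and $N_1=N_2$. Taking $E$ and $E'$ to be the lattices of down-sets of $P_1$ and $P_2$ completes the proof.
\end{proof}

\section{Concluding remarks and open problems}\label{sec:concl}

We have shown that the smallest possible fibre in a distributive lattice with $N$ elements has size $\Theta(\sqrt N)$, but we have not determined the best constant, which lies between $\sqrt2$ and $2$. We expect that
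$$f(D)\geq2\sqrt{|D|}-1$$
holds for every finite distributive lattice. Besides Theorem~\ref{thm:exact}, this is supported by Lemma~\ref{lem:good}(i) and Proposition~\ref{prop:bip}, which give $f(D)\geq(2-o(1))\sqrt{|D|}$ whenever $P$ is series-parallel.

A general proof would need more than Lemma~\ref{lem:split}. Indeed, let $P$ be generated by two chains $z_1<\dots<z_k$ and $t_1<\dots<t_k$ and the relations $z_i<t_i$. The family $\F=\{\emptyset,\dn\{t_1\},\dots,\dn\{t_k\}\}$ satisfies the conclusion of the lemma, and $|D|=\binom{|\F|+1}{2}$. It is not a fibre, as it misses every odd level.

Finally, it would be interesting to find the exact value of $f$ for products of chains that do not split into two factors of equal size. For instance, is it true that $f([k]^{2d+1})=k^{d+1}+k^d-1$ for all $k$ and $d$?

\end{document}
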